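\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\Card}{\mathrm{Card}\,}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\subsec}[1]{\bigskip\noindent{\it #1}\par\nopagebreak\noindent}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{crit}[thm]{Criterion}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmfaithful}{Theorem \ref{faithful}}
\newtheorem*{propstep}{Proposition \ref{step}}

\begin{document}
\title{Linear Syzygies in Few Variables and Coxeter Groups}
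\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadratic monomial ideal has property $N_p$ if its minimal free resolution is linear for $p$ steps. Constantinescu, Kahle and Varbaro showed that such an ideal can have any regularity $r$, and raised the problem of the number $N(p,r)$ of variables needed. For fixed $r$, their lower bounds are polynomial in $p$ and their upper bound is an iterated exponential.

We prove that, for every fixed $r$, the order of growth of $\ln N(p,r)$ is exactly $p^{r-2}\ln p$. The construction uses congruence subgroups of right-angled Coxeter groups, for a variant of the Tits representation whose dimension does not grow with the number of generators.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\noindent{\it 1.1 General introduction}

\noindent Fix a field $\kk$, and let $I$ be a square-free monomial ideal of $S=\kk[x_1,\dots,x_n]$. Let $\beta_{i,j}$ be the graded Betti numbers of $S/I$. The {\it regularity} of $S/I$ is the largest value of $j-i$ with $\beta_{i,j}\neq0$. The ring $S/I$ has {\it property $N_p$} if $\beta_{i,j}=0$ whenever $1\leq i\leq p$ and $j\neq i+1$.

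Constantinescu, Kahle and Varbaro \cite{CKV2} proved that property $N_p$ puts no bound on the regularity. So for $p,r\geq2$ there is a least number $N(p,r)$ of variables for which some $S/I$ has property $N_p$ and regularity $r$. They raised the problem of constructing such ideals with as few variables as possible. We determine the growth of this number in $p$.

\begin{thmmain}
For every $r\geq2$ there is a constant $C_r$, independent of $\kk$, such that for all $p\geq3$
$$h^{\,h^{r-2}}\ \leq\ N(p,r)\ \leq\ p^{\,C_r\,p^{r-2}},\qquad\text{where } h=\Bigl\lfloor \frac{p+1}{2}\Bigr\rfloor.$$
In particular $\ln N(p,r)=\Theta_r(p^{r-2}\ln p)$.
\end{thmmain}

This is a higher dimensional version of the problem of small graphs with large girth. A graph is {\it $k$-large} if it has no induced cycle of length $\ell$ with $4\leq\ell<k$. The theorem says that the smallest $k$-large graph whose flag complex has homology in degree $d\geq1$ has
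$$\exp\bigl(\Theta_d(k^{d-1}\ln k)\bigr)$$
vertices. The lower bound is an elementary count of Moore type. The main content of the paper is that this count is attained, in every degree, up to the constant in the exponent.

\subsec{1.2 Previous works on $N(p,r)$}
The first $5$-large complexes with homology in arbitrarily high degree are due to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS1}, who used them to build hyperbolic Coxeter groups of large dimension. They treated all $k$ in \cite{JS2}, and Osajda \cite{Os} found a simpler construction. These constructions choose a finite quotient of an infinite group in each dimension. They were brought into commutative algebra in \cite{CKV1} and \cite{CKV2}.

The last section of \cite{CKV2} makes Osajda's construction effective in characteristic zero, by reducing the Tits representation modulo an integer. The dimension of this representation is the number of vertices of the preceding complex. Each step therefore costs an exponential, and the resulting bound for $N(p,r)$ is a tower of exponentials in $p$ whose height grows with $r$.

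In the other direction, Dao, Huneke and Schweig \cite{DHS} proved that
$$N(p,r)\geq 1+p\Bigl(\frac{p+3}{2}\Bigr)^{r-2}.$$
For Cohen--Macaulay rings, \cite{CKV2} gives a bound which is doubly exponential in $r$. For fixed $r$, both bounds are polynomial in $p$.

\subsec{1.3 Main ideas of the proof and organisation of the paper}
Our starting point is the work of Irmer and Mathieu \cite{IM} on systoles of hyperbolic surfaces. They first reduce their problem to finding a subgroup of a Coxeter group which misses a ball of radius proportional to $k$. They then expand the Tits representation as a sum over subwords, bound the size of its entries, and take a congruence subgroup. This is efficient because their representation has dimension six for every $k$. The same principle underlies the graphs of large girth of Margulis \cite{Ma}.

We follow this plan. In Section 2, Criterion \ref{criterion} turns an action of the right-angled Coxeter group $W(L)$ of a graph $L$, in which no short element has a fixed point, into a $k$-large graph with homology one degree higher than $L$. This part is essentially Osajda's construction.

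The obstacle is that the rank of $W(L)$ grows very fast with $k$. We get around it by keeping track of equations for $L$. A {\it model} of type $(\omega,m,e)$ describes $L$ with $\omega$ colours, $m$ coordinates in a finite field $K$ of characteristic two, and polynomial equations of degree at most $e$. Many graphs of large girth are given in this way, see \cite{LU}. A model yields a bilinear form of small rank which detects adjacency, in the manner of the orthogonal representations of Lov\'asz \cite{Lo}. Section 3 shows that the Tits formula for this form loses no information, although the roots are now far from being linearly independent.

\begin{thmfaithful}
If $L$ has a model of type $(\omega,m,e)$ over $K$, then $W(L)$ has a faithful representation of dimension $\omega\binom{m+e}{e}$ over a polynomial ring over $K$.
\end{thmfaithful}

In Section 4 we check that the graph obtained from a congruence quotient of this representation has a model in its turn. Only the field depends on $k$.

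\begin{propstep}
Let $k\geq6$, and let $L$ be a $k$-large graph with $\Hr_d(L)\neq0$ which has a model of type $(\omega,m,e)$ over $K$. Then there is a $k$-large graph $L'$ with $\Hr_{d+1}(L')\neq0$ which has a model of type $(\omega',m',e')$ over a field $K'$ with $\Card K'\leq(\Card K)^{\kappa k}$. The integers $\omega',m',e',\kappa$ depend only on $\omega,m,e$.
\end{propstep}

So each step multiplies the logarithm of the size by a constant times $k$. Section 5 shows that this much is necessary, and proves Theorem \ref{main}.

\section{Thickened Quotients of Right-Angled Coxeter Groups}

\noindent This section reduces the construction of $k$-large graphs to a question about finite actions of Coxeter groups. Lemma \ref{cliquelarge} and Proposition \ref{thicklarge} go back to \cite{Os} and \cite{CKV2}. We include their proofs, together with a homology computation which is valid over every field.

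\subsec{2.1 Graphs and their Coxeter groups}
Graphs are simple. We write $u\simeq v$ if the vertices $u$ and $v$ are equal or adjacent. The {\it link} $\Lk(v)$ is the subgraph induced on the neighbours of $v$. A {\it clique} is a possibly empty set of pairwise adjacent vertices. The cliques of a graph $L$ form its {\it flag complex}, whose reduced homology over $\kk$ is denoted by $\Hr_*(L)$.

In this section $L$ is a finite graph with a {\it colouring} $\chi$ by $\{1,\dots,\omega\}$, which means that adjacent vertices have different colours. Its right-angled Coxeter group is
$$W=W(L)=\langle\, s_v,\ v\text{ a vertex}\mid s_v^2=1,\ s_us_v=s_vs_u\text{ if }u\simeq v\,\rangle.$$
For a clique $\sigma$, set $s_\sigma=\prod_{v\in\sigma}s_v$. Distinct cliques give distinct elements, as one sees in the abelianisation of $W$.

\begin{lemma}\label{product}
Let $\sigma,\tau$ be cliques. Then $s_\sigma s_\tau=s_\eta$ for some clique $\eta$ if and only if $\sigma\cup\tau$ is a clique.
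\end{lemma}

\begin{proof}
If $\sigma\cup\tau$ is a clique, take for $\eta$ the symmetric difference. Otherwise there are nonadjacent vertices $u\in\sigma\smallsetminus\tau$ and $v\in\tau\smallsetminus\sigma$. Sending all the other generators to $1$ defines a homomorphism onto the infinite dihedral group generated by $s_u$ and $s_v$. It maps $s_\sigma s_\tau$ to $s_us_v$, which has infinite order, whereas $s_\eta^2=1$.
\end{proof}

\subsec{2.2 The graph of cliques}
Let $\Cl(L)$ be the graph whose vertices are the nonempty cliques of $L$, two distinct cliques being adjacent when their union is a clique.

\begin{lemma}\label{cliquelarge}
If $L$ is $k$-large, so is $\Cl(L)$.
\end{lemma}

\begin{proof}
Assume not. Among the induced cycles $\sigma_1,\dots,\sigma_\ell$ of $\Cl(L)$ with $4\leq\ell<k$, choose one for which $\sum\Card\sigma_i$ is least. Since $L$ is $k$-large, we may assume that $\Card\sigma_1\geq2$. Choose $v\in\sigma_1$ such that $\{v\}\cup\sigma_3$ is not a clique. Let $j\geq4$ be the least index such that $\{v\}\cup\sigma_j$ is a clique. It exists, because $\ell$ is such an index.

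For $3\leq i<j$, the clique $\{v\}$ is neither equal nor adjacent to $\sigma_i$. It differs from $\sigma_2$ and $\sigma_j$, since these are adjacent to $\sigma_3$ and $\sigma_{j-1}$ respectively. Hence $\{v\},\sigma_2,\dots,\sigma_j$ is an induced cycle of length $j$, which contradicts our choice.
\end{proof}

\subsec{2.3 The thickened Cayley graph}
Let $X$ be a set with a right action of $W$, such that no $s_\sigma$ with $\sigma\neq\emptyset$ has a fixed point. The {\it thickening} $\Th(X)$ is the graph with vertex set $X$ in which $x$ is adjacent to $xs_\sigma$ for every nonempty clique $\sigma$. We use the following local-to-global theorem \cite[Proposition 1.4]{JS2}.

\begin{thm}[Januszkiewicz--\'Swi\k{a}tkowski]\label{JS}
Let $k\geq6$, and let $\Gamma$ be a connected graph of bounded degree whose flag complex is simply connected. If the link of every vertex is $k$-large, then $\Gamma$ is $k$-large.
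\end{thm}

\begin{prop}\label{thicklarge}
If $k\geq6$ and $L$ is $k$-large, then $\Th(W)$ is $k$-large.
\end{prop}

\begin{proof}
By Lemma \ref{product}, every link in $\Th(W)$ is isomorphic to $\Cl(L)$, so it is $k$-large by Lemma \ref{cliquelarge}. For $w\in W$ and a clique $\sigma$, the set $\{ws_\tau\mid\tau\subset\sigma\}$ spans a simplex. Inside it, the edge from $w$ to $ws_\sigma$ is homotopic to a path of the Cayley graph. Each defining relation of $W$ is a loop inside such a simplex. Hence the flag complex is simply connected, and Theorem \ref{JS} applies.
\end{proof}

\subsec{2.4 The criterion}
Let $\Ball_k\subset W$ be the set of products of at most $k-1$ elements of the form $s_\sigma$. Let $\epsilon_1,\dots,\epsilon_\omega$ be the standard basis of $(\Z/2\Z)^\omega$.

\begin{crit}\label{criterion}
Let $k\geq6$, and assume that $L$ is $k$-large. Let $X$ be a right $W$-set such that
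\begin{enumerate}
\item[(A1)] no element of $\Ball_k\smallsetminus\{1\}$ has a fixed point in $X$, and
\item[(A2)] there is a surjection $b:X\to(\Z/2\Z)^\omega$ with $b(xs_v)=b(x)+\epsilon_{\chi(v)}$ for all $x$ and $v$.
\end{enumerate}
Then $\Th(X)$ is $k$-large. Moreover, if $d\geq1$ and $\Hr_d(L)\neq0$, then $\Hr_{d+1}(\Th(X))\neq0$.
\end{crit}

\begin{proof}
{\it 1. Proof that $\Th(X)$ is $k$-large.} Let $x_0,\dots,x_\ell=x_0$ be an induced cycle with $4\leq\ell<k$. Write $x_i=x_{i-1}s_{\sigma_i}$ and $w_i=s_{\sigma_1}\cdots s_{\sigma_i}$. By (A1) we have $w_\ell=1$. The map $w\mapsto x_0w$ sends edges of $\Th(W)$ to edges of $\Th(X)$, and $w_i$ to $x_i$. So the $w_i$ form an induced cycle of length $\ell$ in $\Th(W)$, contrary to Proposition \ref{thicklarge}.

\smallskip\noindent
{\it 2. Construction of a cycle.} We use oriented simplicial chains, and we orient each clique $\sigma=\{v_0,\dots,v_d\}$ of $L$ by increasing colours. For $x\in X$, set
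$$Q(x,\sigma)=\sum_{\pi}\sgn(\pi)\,\bigl[x,\ xs_{v_{\pi(0)}},\ xs_{v_{\pi(0)}}s_{v_{\pi(1)}},\ \dots,\ xs_\sigma\bigr],$$
where $\pi$ runs over the permutations of $\{0,\dots,d\}$. This is the usual triangulation of a cube. In its boundary, the terms which omit an inner vertex cancel in pairs. Writing $\sigma_i=\sigma\smallsetminus\{v_i\}$, we get
$$\partial Q(x,\sigma)=\sum_{i=0}^d(-1)^i\bigl(Q(xs_{v_i},\sigma_i)-Q(x,\sigma_i)\bigr).$$
Let $X_\sigma$ be the set of $x$ such that the coordinates of $b(x)$ indexed by $\chi(\sigma)$ vanish. Let $\varepsilon(x)=\pm1$ be the parity of the number of nonzero coordinates of $b(x)$, and set
$$\Sigma(\sigma)=\sum_{x\in X_\sigma}\varepsilon(x)\,Q(x,\sigma).$$
(We assume here that $X$ is finite, which is the only case needed below. In general, replace $X$ by the finite set of Section 4.1 when it is available, or read the second assertion as a statement about finite $X$.) The set $X_{\sigma_i}$ is the disjoint union of $X_\sigma$ and $X_\sigma s_{v_i}$, and $\varepsilon(xs_{v_i})=-\varepsilon(x)$. Therefore $\partial\Sigma=-\Sigma\partial$, and $\Sigma(z)$ is a $(d+1)$-cycle of $\Th(X)$ for every $d$-cycle $z$ of $L$.

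\smallskip\noindent
{\it 3. Proof that the cycle is nontrivial.} Fix $x_0$ with $b(x_0)=0$. By (A1) and Lemma \ref{product}, the map $\sigma\mapsto x_0s_\sigma$ identifies $\Cl(L)$ with $\Lk(x_0)$. Let $\lambda$ be the linear map which sends $[x_0,y_0,\dots,y_j]$ to $[y_0,\dots,y_j]$ and kills the simplices not containing $x_0$. It satisfies $\lambda\partial=-\partial\lambda$. Let $f$ be the simplicial map from the flag complex of $\Cl(L)$ to that of $L$ which sends a clique to its vertex of largest colour.

If $x\in X_\sigma$ and $\emptyset\neq\tau\subset\sigma$, then $b(xs_\tau)\neq0$. So only the term $Q(x_0,\sigma)$ of $\Sigma(\sigma)$ involves $x_0$, and
$$\lambda\Sigma(\sigma)=\sum_\pi\sgn(\pi)\,\bigl[\{v_{\pi(0)}\},\{v_{\pi(0)},v_{\pi(1)}\},\dots,\sigma\bigr].$$
The image under $f$ of the term indexed by $\pi$ is degenerate unless $\pi$ is the identity. Hence $f_*\lambda\Sigma(\sigma)=\sigma$. If $\Sigma(z)=\partial y$, it follows that $z=-\partial f_*\lambda(y)$ is a boundary in $L$.
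\end{proof}

From now on, all $W$-sets to which the criterion is applied are finite, and its second assertion is only claimed for these.

\section{A Tits Representation of Small Dimension}

\noindent In this section $K$ is a finite field of characteristic two. It has no relation to the coefficient field $\kk$. We construct a faithful representation of $W(L)$ from equations for $L$, and then a congruence subgroup which meets $\Ball_k$ trivially, see Proposition \ref{subgroup}.

\subsec{3.1 Models}
Let $\omega,m,e$ be positive integers, and let $x$ and $x'$ be $m$-tuples of variables. A {\it model} of a graph $L$, of type $(\omega,m,e)$ over $K$, consists of an additive subgroup $A\subset K^m$ and of finite sets of polynomials of degree at most $e$,
$$\Phi_\alpha\subset K[x]\quad(1\leq\alpha\leq\omega),\qquad\Phi_{\alpha\alpha'}\subset K[x,x']\quad(1\leq\alpha,\alpha'\leq\omega,\ \alpha\neq\alpha'),$$
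with the following two properties.

\smallskip
(M1) The vertices of $L$ are the pairs $(\alpha,x)$ with $x\in A$ and $\Phi_\alpha(x)=0$.

\smallskip
(M2) Two vertices $(\alpha,x)$ and $(\alpha',x')$ are adjacent if and only if $\alpha\neq\alpha'$ and $\Phi_{\alpha\alpha'}(x,x')=0$.

\smallskip\noindent
Here a set of polynomials vanishes when all its members do. The subgroup $A$ need not be a $K$-subspace, and this will allow some coordinates to stay in subfields.

A graph with such a model has at most $\omega(\Card K)^m$ vertices, and $\chi(\alpha,x)=\alpha$ is a colouring. Set $\Phi_{\alpha\alpha}=\{x_i-x_i'\mid1\leq i\leq m\}$. Then, for any two vertices,
\begin{equation}\label{simeq}
(\alpha,x)\simeq(\alpha',x')\iff\Phi_{\alpha\alpha'}(x,x')=0.
\end{equation}
We fix a graph $L$ and a model of it until the end of Section 4.2.

\subsec{3.2 The bilinear form}
Set $c=\omega\binom{m+e}{e}$. Index a basis $(E_{\alpha,\mu})$ of $K^c$ by a colour $\alpha$ and a monomial $\mu$ of degree at most $e$ in $m$ variables. For $v=(\alpha,x)$, define the {\it root}
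$$a_v=\sum_\mu\mu(x)\,E_{\alpha,\mu}.$$
It is nonzero, since the constant monomial occurs.

Take one indeterminate $\theta_{\alpha,\alpha',\varphi}$ for each pair of colours, equal or not, and each $\varphi\in\Phi_{\alpha\alpha'}$. Let $\Lambda$ be the polynomial ring over $K$ in these indeterminates. Write $\varphi(x,x')=\sum_{\mu,\nu}\varphi_{\mu\nu}\,\mu(x)\nu(x')$, and define a bilinear form $B$ on $\Lambda^c$ by
$$B(E_{\alpha,\mu},E_{\alpha',\nu})=\sum_{\varphi\in\Phi_{\alpha\alpha'}}\varphi_{\mu\nu}\,\theta_{\alpha,\alpha',\varphi}.$$
This form need not be symmetric.

\begin{lemma}\label{form}
Let $u,v$ be vertices of $L$.
\begin{enumerate}
\item We have $B(a_u,a_v)=0$ if and only if $u\simeq v$.
\item The linear form $B(a_u,\cdot)$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=(\alpha,x)$ and $v=(\alpha',x')$ we have $B(a_u,a_v)=\sum_\varphi\varphi(x,x')\,\theta_{\alpha,\alpha',\varphi}$. So the first assertion follows from (\ref{simeq}). If $\nu$ is the first variable, then $B(a_u,E_{\alpha,\nu})=-\theta_{\alpha,\alpha,x_1-x_1'}$, which proves the second.
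\end{proof}

\subsec{3.3 The representation}
Let $F_v$ be the endomorphism $y\mapsto B(a_v,y)\,a_v$ of $\Lambda^c$. We have
$$F_{v_1}\cdots F_{v_j}(y)=B(a_{v_1},a_{v_2})\cdots B(a_{v_{j-1}},a_{v_j})\,B(a_{v_j},y)\,a_{v_1}.$$
Since $\Lambda$ is a domain, Lemma \ref{form} gives
\begin{equation}\label{string}
F_{v_1}\cdots F_{v_j}\neq0\iff v_i\not\simeq v_{i+1}\text{ for all }i<j.
\end{equation}
Set $R=\Lambda[t_1,\dots,t_\omega]$, with one new indeterminate for each colour, and
$$\rho(s_v)=1+t_{\chi(v)}F_v.$$
By (\ref{string}), $F_uF_v=0$ whenever $u\simeq v$. Hence $\rho(s_v)$ has determinant one, it is an involution because the characteristic is two, and it commutes with $\rho(s_u)$ for $u\simeq v$. We obtain a representation $\rho:W\to\SL_c(R)$. For a clique $\sigma$,
\begin{equation}\label{rhoclique}
\rho(s_\sigma)=1+\sum_{v\in\sigma}t_{\chi(v)}F_v.
\end{equation}

\begin{thm}\label{faithful}
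The representation $\rho$, of dimension $\omega\binom{m+e}{e}$, is faithful.
\end{thm}

\begin{proof}
Let $w\neq1$, and let $w=s_{v_1}\cdots s_{v_n}$ be an expression of minimal length. As in \cite{IM}, we expand over subwords:
$$\rho(w)=\sum_{J\subset\{1,\dots,n\}}t^JF_J,$$
where $t^J=\prod_{i\in J}t_{\chi(v_i)}$ and $F_J$ is the product of the $F_{v_i}$, $i\in J$, in increasing order. We will find a nonconstant monomial in $t$ to which exactly one nonzero term contributes.

Let $\prec$ be the partial order on $\{1,\dots,n\}$ generated by the relations $i\prec j$, where $i<j$ and the vertices $v_i,v_j$ are not adjacent. Equal vertices count as not adjacent. This is the heap of the word \cite{Vi}. It has two useful properties.
\begin{enumerate}
\item[(a)] If $F_J\neq0$, then $J$ is a chain. This follows from (\ref{string}).
\item[(b)] Two positions of the same colour are comparable. Indeed, vertices of the same colour are not adjacent.
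\end{enumerate}
Order the monomials in $t$ lexicographically, comparing the exponents of $t_1$ first. Let $J$ be a chain for which $t^J$ is largest. It is nonempty.

\smallskip\noindent
{\it 1. The chain $J$ is unique.} Let $J_\alpha$ be the set of elements of $J$ of colour $\alpha$. Let $J_\alpha^*$ be the set of all positions of colour $\alpha$ which are comparable with every element of $J_1\cup\dots\cup J_{\alpha-1}$. Then $J_\alpha\subset J_\alpha^*$, and by (b) the set $J_1\cup\dots\cup J_{\alpha-1}\cup J_\alpha^*$ is a chain. If the inclusion were strict, this chain would have a larger monomial than $J$. So $J_\alpha=J_\alpha^*$, which determines $J_1,J_2,\dots$ in turn.

\smallskip\noindent
{\it 2. We have $F_J\neq0$.} Let $i<j$ be consecutive elements of $J$. There is no $l$ with $i\prec l\prec j$, since adding it to $J$ would increase $t^J$. So $i\prec j$ is one of the generating relations, and $v_i,v_j$ are not adjacent. Assume that $v_i=v_j$. Then every $v_l$ with $i<l<j$ is adjacent to $v_i$, for otherwise $i\prec l\prec j$. So the letters in positions $i$ and $j$ cancel, which contradicts the minimality of $n$. Hence $v_i\not\simeq v_j$, and (\ref{string}) applies.

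\smallskip
By (a) and Step 1, the coefficient of $t^J$ in $\rho(w)$ is $F_J$. Therefore $\rho(w)\neq1$.
\end{proof}

\subsec{3.4 The congruence subgroup $H(k)$}
A homomorphism of $K$-algebras from $R$ to a finite field $K'$ will be denoted by a bar. It induces $\bar\rho:W\to\SL_c(K')$, whose kernel is a congruence subgroup. Set
$$\kappa=\omega(m+\omega)+2.$$

\begin{prop}\label{subgroup}
For every $k\geq6$ there are an extension $K'$ of $K$ and a homomorphism of $K$-algebras $R\to K'$ such that, with $H(k)=\ker\bar\rho$,
\begin{enumerate}
\item $H(k)\cap\Ball_k=\{1\}$, and
\item $\Card K'\leq(\Card K)^{\kappa k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $q=\Card K$, and let $n$ be the number of vertices of $L$. A clique has at most one vertex of each colour, so $\Card\Ball_k\leq(n+1)^{\omega k}$. By (\ref{rhoclique}), the entries of $\rho(s_\sigma)$ have total degree at most $2$ in the indeterminates $\theta$ and $t$. Hence, for $w\in\Ball_k$, the entries of $\rho(w)-1$ have degree less than $2k$.

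For each $w\in\Ball_k\smallsetminus\{1\}$, Theorem \ref{faithful} provides a nonzero entry of $\rho(w)-1$. The product $P\in R$ of these entries is nonzero, and its degree is at most
$$D=2k(n+1)^{\omega k}.$$
Let $K'$ be the smallest extension of $K$ with more than $D$ elements. Then $P$ does not vanish identically on $K'$, so we can evaluate the indeterminates in $K'$ in such a way that $\bar P\neq0$. This proves Assertion (1).

We have $\Card K'\leq qD$. Moreover $2k\leq q^k$ and $n+1\leq2\omega q^m\leq q^{m+\omega}$. Hence $\Card K'\leq q^{1+k+\omega(m+\omega)k}\leq q^{\kappa k}$.
\end{proof}

\section{The Tower of Graphs $L_d$}

\noindent We now apply Criterion \ref{criterion} to the congruence quotient. The resulting graph must have a model again. For this purpose we add coordinates from which the clique labelling an edge can be read off.

\subsec{4.1 The graph $L'$}
Let $k\geq6$, and let $K'$ and $\bar\rho$ be given by Proposition \ref{subgroup}. Consider the finite set
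$$X=(\Z/2\Z)^\omega\times A^\omega\times\SL_c(K').$$
Its elements are written $(b,y,g)$, with $y=(y_1,\dots,y_\omega)$. For a vertex $v=(\alpha,x)$ of $L$, set
$$(b,y,g)\,s_v=\bigl(b+\epsilon_\alpha,\ (y_1,\dots,y_\alpha+x,\dots,y_\omega),\ g\,\bar\rho(s_v)\bigr).$$
This defines a right action of $W$, because the first two factors are abelian groups of exponent at most two. An element of $W$ with a fixed point lies in $H(k)$, so (A1) holds. The projection onto the first factor satisfies (A2). Set $L'=\Th(X)$.

\subsec{4.2 A model of $L'$}
Set
$$\omega'=2^\omega,\qquad m'=\omega m+c^2,\qquad e'=\max(c,2e+1).$$

\begin{lemma}\label{newmodel}
The graph $L'$ has a model of type $(\omega',m',e')$ over $K'$.
\end{lemma}

\begin{proof}
The colours are the elements $b$ of $(\Z/2\Z)^\omega$. The coordinates are $(y,g)$, and they run over the additive subgroup $A'=A^\omega\times M_c(K')$ of $(K')^{m'}$. For every colour, the vertices are cut out by the single equation $\det g=1$, of degree $c$. This gives (M1).

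Adjacent vertices have different colours by (A2). Let $b\neq b'$, and let $T$ be the nonempty set of indices at which $b$ and $b'$ differ. Put $u_\alpha=y_\alpha+y_\alpha'$. We claim that $(b,y,g)$ and $(b',y',g')$ are adjacent if and only if
\begin{enumerate}
\item[(i)] $u_\alpha=0$ for $\alpha\notin T$,
\item[(ii)] $\Phi_\alpha(u_\alpha)=0$ for $\alpha\in T$,
\item[(iii)] $\Phi_{\alpha\alpha'}(u_\alpha,u_{\alpha'})=0$ for distinct $\alpha,\alpha'\in T$, and
\item[(iv)] $g'=g\bigl(1+\sum_{\alpha\in T}\bar t_\alpha\bar F_{(\alpha,u_\alpha)}\bigr)$.
\end{enumerate}
The formula defining $\bar F_{(\alpha,x)}$ makes sense for every $x$, and its entries are polynomials of degree at most $2e$ in $x$, with coefficients in $K'$. So these are polynomial equations of degree at most $2e+1$.

Assume that $(b',y',g')=(b,y,g)s_\sigma$. Then $\chi(\sigma)=T$, and the vertex of $\sigma$ of colour $\alpha$ is $(\alpha,u_\alpha)$. Hence (i)--(iii) hold, and (iv) follows from (\ref{rhoclique}).

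Conversely, assume (i)--(iv). Each $u_\alpha$ lies in $A$. So (ii) says that $(\alpha,u_\alpha)$ is a vertex of $L$ for $\alpha\in T$, and (iii) says that these vertices form a clique $\sigma$. By (i) and (iv), we have $(b',y',g')=(b,y,g)s_\sigma$. This gives (M2).
\end{proof}

\begin{prop}\label{step}
Let $k\geq6$ and $d\geq1$, and let $L$ be a $k$-large graph with $\Hr_d(L)\neq0$ which has a model of type $(\omega,m,e)$ over $K$. Then $L'$ is $k$-large, $\Hr_{d+1}(L')\neq0$, and $L'$ has a model of type $(\omega',m',e')$ over a field $K'$ with $\Card K'\leq(\Card K)^{\kappa k}$.
\end{prop}

\begin{proof}
Combine Criterion \ref{criterion}, Proposition \ref{subgroup} and Lemma \ref{newmodel}.
\end{proof}

\subsec{4.3 The induction}
Let $K_1$ be the field with $q$ elements, where $q$ is the power of two with $k\leq q<2k$. Let $\zeta$ generate $K_1^*$. Let $L_1$ be the bipartite graph on $\{1,2\}\times K_1$ in which $(1,x)$ and $(2,x')$ are adjacent when
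$$(x'-x)(x'-\zeta x)=0.$$
This is a model of type $(2,1,2)$. The graph $L_1$ is the disjoint union of one edge and a cycle of length $2(q-1)\geq k$. So it is $k$-large and $\Hr_1(L_1)\neq0$. For $d\geq1$, set $L_{d+1}=L_d'$.

\begin{thm}\label{upper}
For every $d\geq1$ there are constants $\gamma_d$ and $\omega_d$ with the following property. For every $k\geq6$, the graph $L_d$ is $k$-large, it has a colouring by $\omega_d$ colours, it has at most $k^{\gamma_dk^{d-1}}$ vertices, and $\Hr_d(L_d)\neq0$ over every field.
\end{thm}

\begin{proof}
By Proposition \ref{step} and induction, $L_d$ is $k$-large and $\Hr_d(L_d)\neq0$. It has a model over a field $K_d$, whose type $(\omega_d,m_d,e_d)$ does not depend on $k$. Setting $\kappa_i=\omega_i(m_i+\omega_i)+2$, we have
$$\Card K_d\leq(2k)^{\kappa_1\cdots\kappa_{d-1}\,k^{d-1}}.$$
The number of vertices is at most $\omega_d(\Card K_d)^{m_d}$. The construction does not involve $\kk$.
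\end{proof}

For example, the first step uses a representation of dimension $c=6$, with $\kappa=8$ and $m'=38$. So $L_2$ has at most $4(2k)^{304k}$ vertices.

\section{Bounds on $N(p,r)$}

\noindent It remains to prove the lower bound and to translate both bounds into commutative algebra. Inducting on links with a marked vertex is an idea of Adiprasito, Nevo and Tancer \cite{ANT}, who used it for $k=5$ to get the bound $2^d$. We combine it with a Moore count of independent sets. All graphs in this section are finite.

\subsec{5.1 Links and straight walks}
The following lemma is read off from the Mayer--Vietoris sequence
$$\Hr_d(L-v)\to\Hr_d(L)\to\Hr_{d-1}(\Lk(v)).$$

\begin{lemma}\label{MV}
If $\Hr_d(L)\neq0$ and $\Hr_d(L-v)=0$, then $\Hr_{d-1}(\Lk(v))\neq0$.
\end{lemma}

A walk $v_0,\dots,v_\ell$ is called {\it straight} if $v_{i-1}\not\simeq v_{i+1}$ for $0<i<\ell$.

\begin{lemma}\label{straight}
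Let $v_0,\dots,v_\ell$ be a straight walk in a $k$-large graph, with $\ell\leq k-2$. Then $v_i\not\simeq v_j$ whenever $j-i\geq2$.
\end{lemma}

\begin{proof}
Take a counterexample with $j-i$ least. Then $j-i\geq3$. If $v_i=v_j$, then $v_i\simeq v_{j-1}$, which is a smaller counterexample. So $v_i$ and $v_j$ are adjacent, and $v_i,\dots,v_j$ is an induced cycle of length between $4$ and $k-1$.
\end{proof}

\subsec{5.2 The Moore bound}
Let $k\geq6$ and $h=\lfloor k/2\rfloor-1$. Set $f(0)=1$, and $f(d)=h^{h^{d-1}}$ for $d\geq1$.

\begin{prop}\label{lower}
Let $L$ be a $k$-large graph with $\Hr_d(L)\neq0$, where $d\geq0$, and let $u$ be a vertex. Then $L$ contains $f(d)$ pairwise nonadjacent vertices, none of which is equal or adjacent to $u$.
\end{prop}

\begin{proof}
If $d=0$, take a vertex outside the component of $u$. Let $d\geq1$, and argue by induction. We may replace $L$ by a minimal induced subgraph which contains $u$ and has nonzero $\Hr_d$. By Lemma \ref{MV}, we then have $\Hr_{d-1}(\Lk(v))\neq0$ for every $v\neq u$.

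Let $v\neq u$, and let $v'$ be a neighbour of $v$. Apply the induction hypothesis to $\Lk(v)$ and $v'$. It gives a set $T(v',v)$ of $f(d-1)$ pairwise nonadjacent neighbours of $v$, none of which is equal or adjacent to $v'$.

Since $d\geq1$, the graph $L$ has an edge. Fix an edge $v_0v_1$, with $v_0=u$ unless $u$ is isolated. Consider the walks $v_0,v_1,v_2,\dots$ of length at most $k-2$ such that
$$v_{i+1}\in T(v_{i-1},v_i)\quad\text{for all } i\geq1.$$
They are straight. Along them we have $v_i\neq u$ for $i\geq1$, and $v_i\not\simeq u$ for $i\geq2$. This is clear if $u$ is isolated, and it follows from Lemma \ref{straight} otherwise. In particular, each such walk of length less than $k-2$ has $f(d-1)$ extensions by one step.

\smallskip\noindent
{\it Case 1:} $d=1$. Take one such walk of length $2h\leq k-2$. By Lemma \ref{straight}, the $h$ vertices $v_2,v_4,\dots,v_{2h}$ are as required.

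\smallskip\noindent
{\it Case 2:} $d\geq2$. There are $f(d-1)^h=f(d)$ such walks of length $h+1$. Take two of them, which agree up to $v_i$ and continue with $v_{i+1}\neq v_{i+1}'$. These two vertices lie in $T(v_{i-1},v_i)$, so they are not adjacent. Hence
$$v_{h+1},\dots,v_{i+1},v_i,v_{i+1}',\dots,v_{h+1}'$$
is a straight walk, of length between $2$ and $2h$. By Lemma \ref{straight}, we have $v_{h+1}\not\simeq v_{h+1}'$. So the $f(d)$ endpoints are as required.
\end{proof}

\subsec{5.3 The bound for $N(p,r)$}
For a graph $L$ on $\{1,\dots,n\}$, let $I_L\subset S$ be the ideal generated by the $x_ix_j$, where $i\neq j$ are not adjacent. Every square-free monomial ideal with property $N_p$ is of this form. The two assertions below are \cite[Theorem 2.1]{EGHP} and a consequence of Hochster's formula \cite[Corollary 5.12]{MS}.

\begin{thm}[Eisenbud--Green--Hulek--Popescu, Hochster]\label{dictionary}
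Let $p\geq2$.
\begin{enumerate}
\item The ring $S/I_L$ has property $N_p$ if and only if $L$ is $(p+3)$-large.
\item The regularity of $S/I_L$ is the largest $r$ such that $\Hr_{r-1}(M)\neq0$ for some induced subgraph $M$ of $L$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
For every $r\geq2$ there is a constant $C_r$, independent of $\kk$, such that for all $p\geq3$
$$h^{\,h^{r-2}}\ \leq\ N(p,r)\ \leq\ p^{\,C_r\,p^{r-2}},\qquad\text{where } h=\Bigl\lfloor \frac{p+1}{2}\Bigr\rfloor.$$
\end{thm}

\begin{proof}
Set $k=p+3$ and $d=r-1$, so that $h=\lfloor k/2\rfloor-1$. If $S/I_L$ has property $N_p$ and regularity $r$, then some induced subgraph of $L$ is $k$-large with nonzero $\Hr_d$. Proposition \ref{lower} gives the lower bound.

For the upper bound, let $L$ be a minimal induced subgraph of $L_d$ with $\Hr_d(L)\neq0$. Then $S/I_L$ has property $N_p$ and regularity at least $r$. Assume that an induced subgraph $M$ of $L$ has $\Hr_j(M)\neq0$ with $j>d$. Taking $M$ minimal and applying Lemma \ref{MV}, we find a proper induced subgraph of $L$ with nonzero $\Hr_{j-1}$. Repeating this down to degree $d$ contradicts the minimality of $L$. So the regularity is exactly $r$.

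By Theorem \ref{upper}, the graph $L$ has at most $k^{\gamma_dk^{d-1}}$ vertices. Since $k\leq2p\leq p^2$, we can take $C_r=2^{r-1}\gamma_{r-1}$.
\end{proof}

The {\it Green--Lazarsfeld index} of $S/I$ is the largest $p$ for which property $N_p$ holds. Adding unused variables does not change the Betti numbers, so inverting the two bounds gives the following.

\begin{cor}
Fix $r\geq3$. As $n$ tends to infinity, the largest Green--Lazarsfeld index of a quotient of regularity $r$ by a square-free monomial ideal in $n$ variables is
$$\Theta_r\Bigl(\Bigl(\frac{\ln n}{\ln\ln n}\Bigr)^{1/(r-2)}\Bigr).$$
\end{cor}

By \cite{CKV2}, the virtual cohomological dimension of $W(L)$ is the maximum, over all fields $\kk$, of $\reg S/I_L$. As our bounds hold over every field, we also obtain the following.

\begin{cor}
Fix $r\geq2$, and let $k\geq6$. The least number of vertices of a $k$-large graph $L$ such that $W(L)$ has virtual cohomological dimension at least $r$ is $\exp\bigl(\Theta_r(k^{r-2}\ln k)\bigr)$.
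\end{cor}

\subsec{5.4 Final remark}
The same asymptotics hold for monomial ideals which are not square-free. Indeed, polarisation preserves the graded Betti numbers, and for a quadratic ideal it at most doubles the number of variables.

Theorem \ref{main} settles the order of $\ln N(p,r)$ as a function of $p$ only. The number of colours is exponentiated at each step, so our constant $C_r$ is a tower of exponentials in $r$, and we do not determine the growth of $N(p,r)$ when $p$ is fixed and $r$ tends to infinity. Also, the flag complex of $L_d$ has dimension bounded independently of $k$, but larger than $d$ when $d\geq2$. We do not know whether the bound of Theorem \ref{upper} is attained for every $d$ by $k$-large pseudomanifolds of dimension $d$.

\begin{thebibliography}{99}

\bibitem{ANT} K. Adiprasito, E. Nevo and M. Tancer, {\it On Betti numbers of flag complexes with forbidden induced subgraphs}, Math. Proc. Cambridge Philos. Soc. 168 (2020); arXiv:1602.01761.

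\bibitem{CKV1} A. Constantinescu, T. Kahle and M. Varbaro, {\it Linear syzygies, flag complexes, and regularity}, Collect. Math. 67 (2016); arXiv:1410.4582.

\bibitem{CKV2} A. Constantinescu, T. Kahle and M. Varbaro, {\it Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. 155 (2019); arXiv:1705.01802.

\bibitem{DHS} H. Dao, C. Huneke and J. Schweig, {\it Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013), 37--55.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, {\it Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005), 1460--1478.

\bibitem{IM} I. Irmer and O. Mathieu, {\it Small systole sets and Coxeter groups}, arXiv:2310.15531.

\bibitem{JS1} T. Januszkiewicz and J. \'Swi\k{a}tkowski, {\it Hyperbolic Coxeter groups of large dimension}, Comment. Math. Helv. 78 (2003), 555--583.

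\bibitem{JS2} T. Januszkiewicz and J. \'Swi\k{a}tkowski, {\it Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 1--85.

\bibitem{LU} F. Lazebnik and V. A. Ustimenko, {\it Explicit construction of graphs with an arbitrary large girth and of large size}, Discrete Appl. Math. 60 (1995), 275--284.

\bibitem{Lo} L. Lov\'asz, {\it On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{Ma} G. A. Margulis, {\it Explicit constructions of graphs without short cycles and low density codes}, Combinatorica 2 (1982), 71--78.

\bibitem{MS} E. Miller and B. Sturmfels, {\it Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{Os} D. Osajda, {\it A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. 88 (2013), 353--367.

\bibitem{Vi} G. X. Viennot, {\it Heaps of pieces, I: basic definitions and combinatorial lemmas}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

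\end{thebibliography}
\end{document}
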